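\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmi}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HC}{\mathcal{H}}
\newcommand{\BL}{{^{\mathrm{BL}}\mathcal{H}}}
\newcommand{\PC}{\mathcal{P}}
\newcommand{\VC}{\mathcal{V}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\mf}{\mathfrak{m}}
\newcommand{\nf}{\mathfrak{n}}
\newcommand{\qf}{\mathfrak{q}}

\title{Finite dimensional representations and ideals of Iwahori-Hecke algebras for Kac-Moody groups over local fields}
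\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The finite dimensional irreducible representations of the Iwahori-Hecke algebra of a split reductive $p$-adic group separate its points. We determine the split Kac-Moody groups for which this completeness theorem remains true: it holds if and only if some character of finite order is nontrivial on every real coroot. It fails for $E_{10}$. When it fails and the Cartan matrix is indecomposable and invertible, the Bernstein-Lusztig algebra of the semisimple root datum has a smallest nonzero two-sided ideal. In type $E_{10}$, the finite dimensional representations of this algebra have only finitely many weights altogether.
\end{abstract}

\section{Introduction}

\subsection*{The reductive case}

Consider a split reductive group over a non-Archimedean local field with residue field of order $q$. Denote its cocharacter lattice by $Y$ and its Iwahori-Hecke algebra by $\HC$. This algebra contains $\C[Y]$ and is a finite module over its centre \cite{Lus}. Its irreducible representations are finite dimensional, and they occur in the principal series, which are induced from the points of $T_\C=\mathrm{Hom}(Y,\C^*)$ \cite{Mat}.

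These representations \textbf{separate points}: no nonzero element of $\HC$ acts by zero in all of them. This is the Iwahori case of the completeness theorem, or separation lemma, of $p$-adic harmonic analysis \cite{Bern}. It says that an element of $\HC$ is determined by its Fourier transform.

\subsection*{The Kac-Moody case}

The algebra $\HC$ of a Kac-Moody group over a local field was constructed by Braverman, Kazhdan and Patnaik in affine type \cite{BKP}, and by Bardy-Panse, Gaussent and Rousseau in general \cite{BGR}. It lies in the Bernstein-Lusztig algebra $\BL$, which goes back to \cite{GG,GKV}. When the Weyl group $W$ is infinite, the classical arguments break down. The centre is small \cite{AH}, and the principal series have no nonzero finite dimensional submodule \cite[Proposition 3.12]{Heb1}.

Finite dimensional representations nevertheless exist. In affine type $\BL$ is a version of the double affine Hecke algebra, whose finite dimensional modules have been much studied \cite{Che,VV}. Beyond this case, the closest work is due to H\'ebert. He constructed one dimensional representations \cite[Appendix A]{Heb1}. He also computed the dimension of the irreducible representation with a given weight, when this weight has trivial stabilizer and for certain weights of Cartan matrices of size $2$ \cite{Heb2}. Ring-theoretic properties in finite and affine type are studied in \cite{FHJS}.

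This leaves two global questions, which to our knowledge had no answer in indefinite type. \emph{Does the completeness theorem hold for Kac-Moody groups? If it does not, what is the intersection of the nonzero two-sided ideals?} We settle the first in all types, and the second for indecomposable invertible Cartan matrices.

\subsection*{The completeness theorem}

Let $A=(a_{i,j})_{i,j\in I}$ be the generalized Cartan matrix, $Q^\vee\subset Y$ the coroot lattice and $\Phi^\vee$ the set of real coroots. Set
\[\PC=\{\tau\in T_\C \mid \tau|_{Q^\vee}\text{ has finite order and }\tau(\beta^\vee)\neq 1\text{ for all }\beta^\vee\in\Phi^\vee\}.\]
This set is nonempty exactly when $A$ satisfies the following condition.
\begin{itemize}
\item[(P)] For some $N$, there is a group morphism $Q^\vee\to\Z/N\Z$ whose kernel contains no real coroot.
\end{itemize}

\begin{thmi}[see Theorem~\ref{thmComplete}]\label{thm1}
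For every generalized Cartan matrix $A$, the following are equivalent:
\begin{enumerate}
\item $A$ satisfies {\rm(P)},
\item the finite dimensional irreducible representations of $\HC$ separate points,
\item the finite dimensional irreducible representations of $\BL$ separate points,
\item the finite dimensional representations of $\BL$ separate points.
\end{enumerate}
\end{thmi}

Both cases occur, even among simply laced hyperbolic matrices of size $4$. Condition (P) holds in finite type, in affine type, in size $2$, and whenever all the $a_{i,j}$ are congruent modulo some $N\geq2$ (Proposition~\ref{propYes}). It fails whenever the Dynkin diagram contains an over-extended simply laced diagram of size at least $4$, for instance $E_{10}$ (Proposition~\ref{propNo}).

\subsection*{Finite dimensional representations in indefinite type}

Theorem~\ref{thm1} rests on a rigidity statement. Denote the standard basis of $\C[Y]$ by $(Z^\lambda)_{\lambda\in Y}$.

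\begin{thmi}[see Proposition~\ref{propPeriodic} and Theorem~\ref{thmFinite}]\label{thm2}
Let $A$ be indecomposable, of indefinite type and of size at least $3$.
\begin{enumerate}
\item There is a finite product $\Theta$ of elements $1-qZ^{\beta^\vee}$, $\beta^\vee\in\Phi^\vee$, with the following property. Every finite dimensional $\BL$-module is a direct sum $M'\oplus M''$, where the weights of $M'$ lie in $\PC$ and $\Theta M''=0$.
\item The finite dimensional irreducible modules with weights in $\PC$ are classified by the conjugacy classes of pairs $(\tau,U)$. Here $\tau\in\PC$, and $U$ is a finite dimensional irreducible representation of the stabilizer $W_\tau$.
\end{enumerate}
\end{thmi}

\subsection*{Two-sided ideals}

\begin{thmi}[see Theorems~\ref{thmIdeals} and~\ref{thmHyp}]\label{thm3}
Let $A$ be indecomposable, invertible, of indefinite type and of size at least $3$, and let $Y$ have rank $|I|$.
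\begin{enumerate}
\item The algebra $\BL$ has a smallest nonzero two-sided ideal if and only if {\rm(P)} fails. This ideal is then generated by an element $\Theta$ as above.
\item Suppose that $A$ is symmetrizable and hyperbolic. Then every nonzero two-sided ideal meets $\C[Y]$ in an ideal of finite codimension. Only finitely many characters outside $\PC$ are weights of finite dimensional $\BL$-modules.
\end{enumerate}
\end{thmi}

The proofs start from the intertwining operators. These carry a weight $\tau$ across the wall of a simple coroot $\alpha^\vee$ unless $\tau(\alpha^\vee)=q^{\pm1}$, a fact used to decompose principal series in \cite{Rod,Rog,Heb2}. So the real parts of the weights of a finite dimensional module form a finite set, stable under a partial action of $W$. We show that all such sets lie in one compact set, in which $0$ is an isolated point.

\paragraph{Framework}
We work over $\C$ with a single real parameter $q>1$, which covers all split groups. Symmetrizability is assumed only in Theorem~\ref{thm3}~(2). We do not make $\Theta$ effective, and we do not classify the modules that it kills. When (P) holds, Theorem~\ref{thm1} shows that finite dimensional modules also separate the points of the Hecke algebra of the Coxeter group $W$. When (P) fails we make no claim about this subalgebra (see \cite{Chen,CLT} for constructions of its modules), nor about the reducible modules of $\HC$.

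\medskip
Section~\ref{secAlg} introduces the algebras and the support of an ideal. Section~\ref{secPer} constructs the modules attached to $\PC$ and discusses condition (P). Section~\ref{secDyn} studies the action of $W$ on real parts. Theorems~\ref{thm1} and~\ref{thm2} are proved in Section~\ref{secFin}, and Theorem~\ref{thm3} in Section~\ref{secIdeals}.

\section{Iwahori-Hecke algebras}\label{secAlg}

\subsection{Root data}

We refer to \cite{Kac} and \cite[1.3]{Kum} for this subsection. We fix a lattice $Y$, and free families $(\alpha_i^\vee)_{i\in I}$ in $Y$ and $(\alpha_i)_{i\in I}$ in its dual, with $\alpha_j(\alpha_i^\vee)=a_{i,j}$. The Weyl group $W$ is a Coxeter group, generated by the set $S$ of reflections $\lambda\mapsto\lambda-\alpha_i(\lambda)\alpha_i^\vee$. We index the simple roots and coroots by $S$. The group $W$ acts faithfully on $Q^\vee=\bigoplus_{s}\Z\alpha_s^\vee$.

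Real roots $\beta$ and real coroots $\beta^\vee$ correspond under a $W$-equivariant bijection, and $r_\beta$ denotes the associated reflection. Two real roots are proportional only if they are equal or opposite. For a reduced expression $w=s_k\cdots s_1$, we have
\[N(w):=\{\beta^\vee\in\Phi^\vee_+\mid w\beta^\vee\in-\Phi^\vee_+\}=\{s_1\cdots s_{j-1}\alpha_{s_j}^\vee\mid 1\leq j\leq k\}.\]

The Tits cone is a $W$-stable convex cone in $Y\otimes\R$ with nonempty interior. Let $Y^+$ be the set of points of $Y$ in this cone, and $Y^\circ$ the set of those in its interior. Then $Y^\circ+Y^+\subset Y^\circ$. If $\lambda\in Y^\circ$ and $\mu\in Y$, then $m\lambda+\mu\in Y^\circ$ for $m$ large.

We view $\C[Y]$ as the ring of functions on $T_\C$, and write $({}^wf)(\tau)=f(w^{-1}\tau)$. Let $\C(Y)$ be its field of fractions.

\subsection{The algebras $\BL$ and $\HC$}

For $s\in S$, define the following elements of $\C(Y)\rtimes W$:
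\[F_s=(1-qZ^{-\alpha_s^\vee})\,s,\qquad T_s=(1-Z^{-\alpha_s^\vee})^{-1}(q-1+F_s).\]
The $T_s$ are the Demazure-Lusztig operators. They satisfy $(T_s+1)(T_s-q)=0$ and the braid relations \cite{Lus,GG,GKV}, so they define elements $T_w$ for $w\in W$. Each $T_w$ is a nonzero multiple of $w$ plus terms that are lower in the Bruhat order. Setting $\partial_sf=(f-{}^sf)/(1-Z^{-\alpha_s^\vee})$, we have
\begin{equation}\label{eqBL}
T_sf-{}^sf\,T_s=(q-1)\partial_sf,\qquad T_sf-fT_s=-(\partial_sf)F_s.
\end{equation}
The first formula is the Bernstein-Lusztig relation. Thus
\[\BL=\bigoplus_{w\in W}\C[Y]\,T_w\qquad\text{and}\qquad\HC=\bigoplus_{w\in W}\C[Y^+]\,T_w\]
are the Bernstein-Lusztig algebra and the Iwahori-Hecke algebra of \cite[Section 6]{BGR}. The intertwining operator $F_s=(1-Z^{-\alpha_s^\vee})T_s-(q-1)$ belongs to $\BL$.

A \textbf{weight} of a finite dimensional $\BL$-module is a character $\tau\in T_\C$ by which $\C[Y]$ acts on some nonzero vector. Weights of $\HC$-modules are defined in the same way, as characters of $\C[Y^+]$.

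\begin{lemma}\label{lemHBL}
\begin{enumerate}
\item The algebras $\HC$ and $\BL$ have the same image in any finite dimensional representation of $\BL$.
\item A finite dimensional irreducible $\HC$-module either extends to $\BL$ or is killed by $\nf=\bigoplus_{\lambda\in Y^\circ}\C Z^\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $Y=Y^+-Y^+$, and the inverse of a matrix is a polynomial in this matrix.

(2) Call the module $M$. The exponents of $\partial_sZ^\lambda$ lie on the segment $[\lambda,s\lambda]$, so $T_s\nf\subset\nf T_s+\nf$ by~\eqref{eqBL}. Hence $\nf M$ is a submodule. Suppose that it equals $M$, and let $\tau$ be a weight. Then $\nf$ does not act nilpotently on the generalized weight space of $\tau$, so $\tau(Z^\lambda)\neq0$ for some $\lambda\in Y^\circ$. If $\mu\in Y^+$, then $m\lambda-\mu\in Y^+$ for $m$ large, and therefore $\tau(Z^\mu)\neq0$. By \cite[Proposition 3.2]{Heb2}, a finite dimensional $\HC$-module whose weights vanish at no $Z^\mu$ extends to $\BL$.
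\end{proof}

\subsection{Intertwining operators and the support of an ideal}

From now on, ideals of $\BL$ are two-sided. For an ideal $J$, set $\af_J=J\cap\C[Y]$. The \textbf{support} $\VC(J)\subset T_\C$ is the zero set of $\af_J$. If $J$ is the annihilator of a finite dimensional module, then $\VC(J)$ is the set of weights of this module.

For $\beta^\vee\in\Phi^\vee$, set $\zeta_{\beta}=(1-qZ^{\beta^\vee})(1-qZ^{-\beta^\vee})$. We abbreviate $\zeta_{\alpha_s}$ to $\zeta_s$, so that $F_s^2=\zeta_s$. For $L\geq 0$, set
\[B_L=\bigcup_{\ell(w)\leq L}N(w),\qquad\Theta_L=\prod_{\beta^\vee\in B_L}\zeta_\beta.\]
The finite sets $B_L$ increase and exhaust $\Phi^\vee_+$. In particular $\Theta_L$ divides $\Theta_{L+1}$.

\begin{lemma}\label{lemIdeal}
Let $J$ be an ideal of $\BL$.
\begin{enumerate}
\item If $J\neq0$, then $\af_J\neq0$.
\item If $f\in\af_J$ and $s\in S$, then $\zeta_s\,\partial_sf\in\af_J$ and $\zeta_s\,{}^sf\in\af_J$.
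\item If $f\in\af_J$ and $\ell(w)\leq L$, then $\Theta_L\,{}^wf\in\af_J$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose $h=\sum h_vv\in J\setminus\{0\}$, with $h_v\in\C(Y)$, having as few terms as possible. Suppose that $w\neq w'$ both occur, and pick $\lambda$ with $w\lambda\neq w'\lambda$. Then $hZ^\lambda-Z^{w'\lambda}h$ is nonzero and has fewer terms, which is impossible. So $h=h_ww$. Multiplying by suitable $F_s$ and clearing the denominator, we get a nonzero element of $\af_J$.

(2) By~\eqref{eqBL}, $\zeta_s\partial_sf=(fT_s-T_sf)F_s\in J$. Moreover ${}^sf=f-(1-Z^{-\alpha_s^\vee})\partial_sf$.

(3) Applying (2) along a reduced expression of $w$ gives ${}^wf\prod_{\beta^\vee\in N(w^{-1})}\zeta_\beta\in\af_J$.
\end{proof}

For an irreducible closed subset $C$ of $T_\C$, let $\Psi(C)$ be the set of $\beta^\vee\in\Phi^\vee$ such that $\zeta_\beta$ vanishes identically on $C$. We have $\Psi(wC)=w\Psi(C)$.

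\begin{lemma}\label{lemMove}
Suppose that $N(w)\cap\Psi(C)=\emptyset$. If $C$ is contained in $\VC(J)$, then so is $wC$. If $C$ is an irreducible component of $\VC(J)$, then so is $wC$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemIdeal}~(2), the open subset $\VC(J)\cap\{\zeta_s\neq0\}$ of $\VC(J)$ is stable under $s$. This proves the lemma for $w=s$. The general case follows by induction on $\ell(w)$.
\end{proof}

\section{Representations with weights in $\PC$}\label{secPer}

In this section $A$ is arbitrary. We build finite dimensional modules from the elements of $\PC$ and prove that they separate points as soon as they exist. We then decide condition (P) for several families.

\subsection{Construction and classification}

Let $R$ be the localization of $\C[Y]$ at all the elements $1-Z^{\beta^\vee}$ and $1-qZ^{\beta^\vee}$, for $\beta^\vee\in\Phi^\vee$. The leading coefficient of $T_w$ is a unit of $R$, so $R\rtimes W=\bigoplus_wR\,T_w$. Hence $R\rtimes W$ is the Ore localization of $\BL$ at these elements.

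None of them vanishes at a point of $\PC$. So every finite dimensional $\BL$-module with weights in $\PC$ extends uniquely to $R\rtimes W$. As in Lemma~\ref{lemHBL}~(1), the two algebras have the same image in such a module.

Let $\tau\in\PC$. The characters $w\tau/\tau$ take their values in the finite group $\tau(Q^\vee)$, so the stabilizer $W_\tau$ has finite index. Let $U$ be a finite dimensional representation of $W_\tau$, and let $R$ act on it through $\tau$. We set
\[M(\tau,U)=(R\rtimes W)\otimes_{R\rtimes W_\tau}U=\bigoplus_{w\in W/W_\tau}w\otimes U.\]
The ring $R$ acts on $w\otimes U$ through $w\tau$.

\begin{proposition}\label{propPeriodic}
The map $(\tau,U)\mapsto M(\tau,U)$ is a bijection from the $W$-conjugacy classes of pairs with $\tau\in\PC$ and $U$ irreducible, to the isomorphism classes of finite dimensional irreducible $\BL$-modules with weights in $\PC$.
\end{proposition}

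\begin{proof}
A submodule of $M(\tau,U)$ is the sum of its weight spaces, which $W$ permutes transitively. So submodules correspond to subrepresentations of $U$. The module also determines the orbit $W\tau$, and it determines $U$ as the $\tau$-weight space.

Conversely, let $M$ be irreducible with weights in $\PC$, and let $U\neq 0$ be its weight space for some $\tau$. The natural map $M(\tau,U)\to M$ is injective on each weight space, hence injective. It is surjective because $M$ is irreducible.
\end{proof}

\subsection{Separation of points}

\begin{proposition}\label{propSep}
If $A$ satisfies {\rm(P)}, then the irreducible modules $M(\tau,U)$ separate the points of $\BL$.
\end{proposition}

\begin{proof}
Choose $\tau_0\in\PC$. For $m\geq1$, the set $\{\tau\mid\tau^m=\tau_0\}$ lies in $\PC$ and is a coset of the $m$-torsion subgroup of $T_\C$. A nonzero Laurent polynomial whose exponents are distinct modulo $mY$ does not vanish identically on such a coset. So $\PC$ is Zariski dense.

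Let $h=\sum h_ww\in\BL$, with $h_w\in R$ and $h_v\neq0$ for some $v$. Choose $\tau\in\PC$ with $h_v(v\tau)\neq0$. As $W\subset\mathrm{GL}(Y)$ is residually finite, there is a normal subgroup $\Gamma\subset W_\tau$ of finite index in $W$ such that the $w$ with $h_w\neq0$ are distinct modulo $\Gamma$. The module $M(\tau,\C[W_\tau/\Gamma])$ has a basis $(e_w)_{w\in W/\Gamma}$, and
\[he_1=\sum_wh_w(w\tau)e_w\neq0.\]
By Maschke's theorem, this module is a direct sum of irreducible modules $M(\tau,U)$.
\end{proof}

\subsection{Examples}

Condition (P) passes to principal submatrices. It holds for $A$ if and only if it holds for each indecomposable block of $A$.

\begin{proposition}\label{propYes}
Condition {\rm(P)} holds in each of the following cases:
\begin{enumerate}
\item $A$ is of finite or affine type,
\item $A$ has size $2$,
\item for some $N\geq2$, we have $a_{i,j}\equiv2\pmod N$ for all $i,j$.
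\end{enumerate}
\end{proposition}

\begin{proof}
In the first two cases $Q^\vee$ carries a $W$-invariant integral symmetric form. The norms of the real coroots take finitely many values, all nonzero.

(1) The form is positive definite on the quotient of $Q^\vee$ by its radical. So the image of $\Phi^\vee$ in this quotient is a finite set of nonzero vectors. Take an integral linear form that vanishes at none of them, and reduce it modulo a large $N$.

(2) By (1), we may assume that the form is nondegenerate. It is then isotropic modulo infinitely many primes $p$. Take such a $p$ dividing none of the norms, and a morphism $Q^\vee\to\Z/p\Z$ whose kernel reduces to an isotropic line.

(3) Define $\chi:Q^\vee\to\Z/N\Z$ by $\chi(\alpha_s^\vee)=1$ for all $s$. Then $\chi\circ s=-\chi$ for all $s$, so $\chi(\Phi^\vee)\subset\{\pm1\}$.
\end{proof}

Let $X$ be a connected simply laced diagram of finite type. Its \textbf{over-extension} $X^{++}$ is obtained from the untwisted affine diagram by joining a new vertex to the affine vertex by a simple edge. For example, $E_8^{++}=E_{10}$.

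\begin{proposition}\label{propNo}
If $A$ has a principal submatrix of type $X^{++}$, with $X$ of rank at least $2$, then {\rm(P)} fails.
\end{proposition}

\begin{proof}
We may assume that $A$ is of type $X^{++}$, and we identify roots with coroots. Let $Q_0$ be the root lattice of $X$, $\delta$ the null root of the affine diagram, and $s$ the reflection of the new vertex. Set $\delta'=s\delta=\delta+\alpha_s$. Then $Q^\vee=Q_0\oplus\Z\delta\oplus\Z\delta'$, with $(\delta',Q_0)=0$ and $(\delta',\delta)=-1$. For $y\in Q_0$, the affine Weyl group contains a translation $t_y$, and by \cite[\S6.5]{Kac},
\[t_y\delta'=\delta'-y+\tfrac12(y,y)\delta.\]

Let $\chi:Q^\vee\to\Z/N\Z$ be a morphism, which we may assume surjective. Set $\psi(y)=\chi(t_y\delta')$. Suppose that $\psi$ vanishes identically modulo a prime $p$ dividing $N$. We have
\[\psi(y+y')-\psi(y)-\psi(y')+\psi(0)=(y,y')\chi(\delta).\]
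Taking two adjacent simple roots of $X$ gives $\chi(\delta)\equiv0\pmod p$. Then $\chi(\delta')\equiv0$ and $\chi(Q_0)\equiv0$, which contradicts surjectivity.

The value of $\psi(y)$ modulo $p$ depends only on $y$ modulo $p$. By the Chinese remainder theorem, some $\psi(y)$ is therefore invertible in $\Z/N\Z$. Let $w=t_ys$, and let $\alpha$ be a root of $X$. The vectors $w(\alpha+k\delta)$, $k\in\Z$, are real roots, and $\chi$ maps them to $\chi(w\alpha)+k\psi(y)$. One of these values is zero.
\end{proof}

\begin{example}
The complete graph on four vertices satisfies (P), with $N=3$. The diagram $A_2^{++}$ does not. Both are simply laced and hyperbolic of size $4$.
\end{example}

\section{Real parts of weights in indefinite type}\label{secDyn}

In this section, $A$ is indecomposable, of indefinite type and of size at least $3$. Set $V=Q^\vee\otimes\R$. We regard the roots as elements of the dual space $V^*$, on which $W$ acts by $s\nu=\nu-\nu(\alpha_s^\vee)\alpha_s$. We use the norm $\|\nu\|=\max_s|\nu(\alpha_s^\vee)|$.

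The \textbf{real part} of $\tau\in T_\C$ is the element $\nu_\tau\in V^*$ given on $Q^\vee$ by $\nu_\tau(\lambda)=\log_q|\tau(\lambda)|$. If $\zeta_\beta(\tau)=0$, then $\nu_\tau(\beta^\vee)=\pm1$.

For $b\geq0$, call a subset $\Omega\subset V^*$ \textbf{$b$-stable} if $s\nu\in\Omega$ whenever $\nu\in\Omega$ and $|\nu(\alpha_s^\vee)|\neq b$. Our aim is to show that there is a largest compact $1$-stable set, and that $0$ is isolated in it.

\subsection{Boundedness}

\begin{lemma}\label{lemBound}
\begin{enumerate}
\item Every nonzero element of $V^*$ has an unbounded $W$-orbit.
\item There is a compact $1$-stable set $\Sigma$ which contains every compact $1$-stable set.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite[Theorem 4.3]{Kac}, the open set of $\lambda=\sum\lambda_s\alpha_s^\vee$ such that $\lambda_s>0$ and $\alpha_s(\lambda)<0$ for all $s$ is nonempty. Fix such a $\lambda$ and a nonempty compact $b$-stable set $\Omega$. Let $\nu\in\Omega$ maximize $\nu(\lambda)$. As
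\[(s\nu)(\lambda)=\nu(\lambda)+|\alpha_s(\lambda)|\,\nu(\alpha_s^\vee),\]
each $\nu(\alpha_s^\vee)$ is either nonpositive or equal to $b$. So $\nu(\lambda)\leq b\sum\lambda_s$. Applying this to $-\Omega$ as well, we get $|\nu(\lambda)|\leq b\sum\lambda_s$ for all $\nu\in\Omega$.

These vectors $\lambda$ span $V$. Taking $b=0$ and for $\Omega$ the closure of a bounded orbit gives (1). For $b=1$, we see that the union of all compact $1$-stable sets is bounded. Its closure is $1$-stable, which gives (2).
\end{proof}

\subsection{Irreducibility}

Let $E\subset V^*$ be the span of the roots. The group $W$ acts trivially on $V^*/E$. A nonzero $W$-stable subspace of $V^*$ contains some $\alpha_s$. As $A$ is indecomposable, it contains $E$.

\begin{lemma}\label{lemProx}
There are $g\in W$, $\theta>1$, $u\in E$ and a linear form $\varphi$ on $V^*$ with $\varphi(u)=1$, such that:
\begin{enumerate}
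\item $g$ is diagonalizable on $V^*$, with simple eigenvalues $\theta$ and $\theta^{-1}$ and all other eigenvalues equal to $1$,
\item $gu=\theta u$, and $\theta^{-k}g^k\nu\to\varphi(\nu)u$ as $k\to+\infty$, for all $\nu\in V^*$,
\item $u(\gamma^\vee)\neq0$ for all $\gamma^\vee\in N(g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lemBound}~(1), there are real roots $\alpha,\beta$ with $|\alpha(\beta^\vee)|\geq5$. Then $\beta(\alpha^\vee)\neq0$: otherwise $r_\beta$ would fix $\alpha^\vee$, hence $\alpha$, and $\alpha(\beta^\vee)$ would vanish. So the integer $a=\alpha(\beta^\vee)\beta(\alpha^\vee)$ satisfies $|a|\geq5$.

The space $V$ is the direct sum of the plane $\R\alpha^\vee+\R\beta^\vee$ and of $\ker\alpha\cap\ker\beta$. On the plane, $r_\alpha r_\beta$ has determinant $1$ and trace $a-2$. Hence $g=(r_\alpha r_\beta)^2$ satisfies (1), and $\theta^{\pm1}$ are conjugate quadratic irrationals. Choose an eigenvector $u$ for $\theta$ defined over $\Q(\theta)$. It lies in $(g-1)V^*\subset E$, and (2) defines $\varphi$.

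The vector $u$ and its Galois conjugate span $(g-1)V^*$. So a coroot $\gamma^\vee$ with $u(\gamma^\vee)=0$ is fixed by $g$, and is not in $N(g)$.
\end{proof}

We fix $g,\theta,u,\varphi$ for the rest of the paper.

\begin{lemma}\label{lemIrr}
Every subgroup $\Gamma$ of finite index in $W$ acts irreducibly on $E$.
\end{lemma}

\begin{proof}
We first note that $W$ is neither finite nor affine as a Coxeter group. Otherwise, as $|I|\geq3$, its Coxeter graph would have finite labels $m_{s,t}$ and would be a tree or a simply laced cycle. Then $A$ would be conjugate, by a positive diagonal matrix, to the positive semidefinite matrix $(-2\cos(\pi/m_{s,t}))$, and would not be of indefinite type. By \cite{Har}, an irreducible Coxeter group of finite rank which is neither finite nor affine contains a non-abelian free group. So $W$ is not virtually solvable.

We may assume that $\Gamma$ is normal. By Clifford's theorem, $E$ is a direct sum of isotypic $\Gamma$-modules, which $W$ permutes transitively. Some power of $g$ lies in $\Gamma$ and has a simple eigenvalue on $E$. So one of the isotypic components is irreducible, and hence all are.

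Suppose that there are several. Then some $s\in S$ moves one of them, and $s-1$ is injective on it. As $s-1$ has rank $1$, the components are lines. So $\Gamma$ is diagonalizable on $E$ and trivial on $V^*/E$. It is therefore solvable, a contradiction.
\end{proof}

Let $W^\circ$ be the intersection of $W$ with the identity component of its Zariski closure in $\mathrm{GL}(V^*)$. It has finite index in $W$. If a product of regular functions vanishes on $W^\circ$, then one of the factors does. The same holds on $W^\circ\times W^\circ$.

\begin{lemma}\label{lemUnit}
For every $L$, the elements ${}^w\Theta_L$, $w\in W$, generate the unit ideal of $\C[Y]$.
\end{lemma}

\begin{proof}
Suppose that they have a common zero $\tau$, and set $\nu=\nu_\tau$. Then
\[\prod_{\beta^\vee\in B_L}\big((w\nu)(\beta^\vee)-1\big)\big((w\nu)(\beta^\vee)+1\big)=0\qquad\text{for all }w\in W.\]
So for some $\beta^\vee$, the function $w\mapsto(w\nu)(\beta^\vee)$ is a nonzero constant on $W^\circ$. The differences $w\nu-w'\nu$, for $w,w'\in W^\circ$, span a $W^\circ$-stable subspace of $E$ that vanishes on $\beta^\vee$. This subspace does not contain $\beta$, so it is zero by Lemma~\ref{lemIrr}. Thus $\nu$ is nonzero and has a finite orbit, contrary to Lemma~\ref{lemBound}~(1).
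\end{proof}

\subsection{A gap around the origin}

The next proof adapts a method from the study of closed invariant sets of linear groups. One magnifies the set near $0$ and uses the non-arithmeticity of the spectrum; compare \cite{Ben,GU}. Here the action is only partially defined, so we give a direct argument.

\begin{proposition}\label{propGap}
The point $0$ is isolated in $\Sigma$.
\end{proposition}

\begin{proof}
Suppose that it is not. For each $h\in W$, we have $h\nu\in\Sigma$ for all small enough $\nu\in\Sigma$, since $\Sigma$ is $1$-stable. Let $\Sigma_0$ be the set of limits of convergent sequences $\theta^{k_n}\nu_n$, with $\nu_n\in\Sigma$ and integers $k_n\to+\infty$. This set is closed, is stable under $W$ and under multiplication by $\theta^{\pm1}$, and contains a nonzero vector.

\emph{Step 1: projection to the line $\R u$.} Choose $\varepsilon>0$ such that $g\nu\in\Sigma$ whenever $\nu\in\Sigma$ and $\|\nu\|\leq\varepsilon$. Choose $\kappa$ such that $\|g^k\nu\|\leq\kappa\theta^k\|\nu\|$ for all $k\geq0$ and all $\nu$.

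Let $x=\lim\theta^{k_n}\nu_n\in\Sigma_0$, with $\kappa\|x\|<\varepsilon$. For $n$ large, $\|g^k\nu_n\|\leq\varepsilon$ for $0\leq k\leq k_n$, so $g^{k_n}\nu_n\in\Sigma$. Passing to the limit gives
\begin{equation}\label{eqSmall}
\varphi(x)u\in\Sigma\qquad\text{for all }x\in\Sigma_0\text{ with }\kappa\|x\|<\varepsilon.
\end{equation}
For arbitrary $x\in\Sigma_0$, this applies to $\theta^{-m}x$ for all large $m$, and shows that $\varphi(x)u\in\Sigma_0$.

Set $\mathcal R=\{t\in\R^*\mid tu\in\Sigma_0\}$ and $c(h)=\varphi(hu)$. The set $\mathcal R$ is closed in $\R^*$. It is stable under multiplication by $\theta^{\pm1}$ and by every nonzero $c(h)$. It is nonempty: the orbit of a nonzero $x\in\Sigma_0$ spans a space containing $u$, so some $\varphi(hx)$ is nonzero.

\emph{Step 2: discreteness.} Let $t\in\mathcal R$ be small, so that $tu\in\Sigma$ by~\eqref{eqSmall}. The orbit of $tu$ is unbounded, so it is not contained in $\Sigma$. As $\Sigma$ is $1$-stable, $t\,u(\beta^\vee)=\pm1$ for some $\beta^\vee\in\Phi^\vee$. Therefore $\mathcal R$ is countable.

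The nonzero $c(h)$ generate a closed subsemigroup of the compact group $\R^*/\theta^\Z$. It is thus a compact group. It is countable, because it acts freely on $\mathcal R/\theta^\Z$, and so it is finite. Hence $\theta$ and the nonzero $c(h)$ lie in a discrete subgroup $\Lambda$ of $\R^*$.

\emph{Step 3: multiplicativity.} Let $h,h'\in W$ with $c(h)c(h')\neq0$. By Lemma~\ref{lemProx}, there are real numbers $b,b'$ such that
\[c(hg^nh')=\theta^nc(h)c(h')+b+b'\theta^{-n}\qquad\text{for all }n\in\Z.\]
As $n\to+\infty$, the quotient of the left side by $\theta^nc(h)c(h')$ tends to $1$, and it eventually lies in $\Lambda$. So it equals $1$ for $n$ large, and $b=b'=0$. Taking $n=0$, we conclude that
\[c(h)c(h')\big(c(hh')-c(h)c(h')\big)=0\qquad\text{for all }h,h'\in W.\]
As $c(1)=1$, the last factor vanishes on $W^\circ\times W^\circ$.

So for $h'\in W^\circ$, the form $\varphi$ vanishes on the $W^\circ$-orbit of $h'u-c(h')u\in E$. By Lemma~\ref{lemIrr}, this vector is zero. The line $\R u$ is then stable under $W^\circ$. This contradicts Lemma~\ref{lemIrr}, since $\dim E\geq2$.
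\end{proof}

\begin{corollary}\label{corEscape}
There is an integer $L$ such that, for every $\nu\in\Sigma\setminus\{0\}$, some $w\in W$ of length at most $L$ satisfies $w\nu\notin\Sigma$.
\end{corollary}

\begin{proof}
The set $\Sigma\setminus\{0\}$ is compact by Proposition~\ref{propGap}. It is covered by the open sets $\{\nu\mid w\nu\notin\Sigma\}$, by Lemma~\ref{lemBound}~(1).
\end{proof}

\section{Finite dimensional representations}\label{secFin}

We keep the assumptions of Section~\ref{secDyn}, except in Subsection~\ref{subComplete}. We first locate the isolated points of the support of an ideal, and then apply the result to annihilators.

\subsection{Isolated points of the support}

\begin{lemma}\label{lemUnitary}
Let $J$ be an ideal and $\tau$ an isolated point of $\VC(J)$ with $\nu_\tau=0$. Then $\tau\in\PC$.
\end{lemma}

\begin{proof}
No $\zeta_\beta$ vanishes at $\tau$. By Lemma~\ref{lemMove}, the orbit $W\tau$ consists of isolated points of $\VC(J)$, so it is finite.

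The character $\tau$ is trivial on the subgroup of $Q^\vee$ generated by the $w\lambda-\lambda$, with $w\in W_\tau$ and $\lambda\in Q^\vee$. An element of $V^*$ that vanishes on this subgroup is fixed by $W_\tau$, so it is zero by Lemma~\ref{lemBound}~(1). Hence the subgroup has finite index, and $\tau|_{Q^\vee}$ has finite order.

Suppose now that $\Delta=\{\beta^\vee\in\Phi^\vee\mid\tau(\beta^\vee)=1\}$ is nonempty. It is stable under $W_\tau$, and every root has an infinite $W$-orbit. So $\Delta$ is infinite.

Let $\mathcal O'$ be the semilocal ring of $T_\C$ at $W\tau$. The $\zeta_s$ are units in it. By Lemma~\ref{lemIdeal}~(2) and the rule $\partial_s(ff')=(\partial_sf)f'+{}^sf\,\partial_sf'$, the ideal $\af_J\mathcal O'$ is stable under $W$ and under the $\partial_s$. It is thus stable under their conjugates
\[\partial_\beta:f\mapsto(f-{}^{r_\beta}f)/(1-Z^{-\beta^\vee}),\qquad\beta^\vee\in\Phi^\vee.\]

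Let $(\mathcal O,\mf)$ be the local ring at $\tau$, and set $\qf=\af_J\mathcal O$. If $\beta^\vee\in\Delta$, then $r_\beta$ fixes $\tau$. So $\partial_\beta$ preserves $\mathcal O$, and by the same rule it preserves $\qf$. As $\tau$ is an isolated point of $\VC(J)$, there is $N\geq0$ such that $\mf^{N+1}\subset\qf$ and $\mf^N\not\subset\qf$.

Let $\beta^\vee\in\Delta$ and $\lambda\in Y\cap\ker\beta$. The element $y=\tau(\lambda)^{-1}Z^\lambda-1$ of $\mf$ is fixed by $r_\beta$. We have $(1-Z^{-\beta^\vee})y^N\in\mf^{N+1}\subset\qf$, and
\[\partial_\beta\big((1-Z^{-\beta^\vee})y^N\big)=(1+Z^{\beta^\vee})\,y^N.\]
As $1+Z^{\beta^\vee}$ is a unit of $\mathcal O$, we get $y^N\in\qf$.

The class of $y^N$ in $\mf^N/\mf^{N+1}\simeq\mathrm{Sym}^N(Y\otimes\C)$ is $\lambda^N$. As $\beta$ and $\lambda$ vary, these classes span. Indeed, a polynomial which vanishes on the lattice points of infinitely many rational hyperplanes through $0$ is zero. Therefore $\mf^N\subset\qf$, a contradiction.
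\end{proof}

\begin{proposition}\label{propIsolated}
There is an integer $L$ such that, for every ideal $J$, every isolated point $\tau$ of $\VC(J)$ with $\Theta_L(\tau)\neq0$ belongs to $\PC$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lemMove}, the real parts of the isolated points of $\VC(J)$ form a finite $1$-stable set. They therefore lie in $\Sigma$. Take $L$ as in Corollary~\ref{corEscape}. If $\Theta_L(\tau)\neq0$, then $w\tau$ is an isolated point of $\VC(J)$ whenever $\ell(w)\leq L$. So $w\nu_\tau\in\Sigma$ for all these $w$, which forces $\nu_\tau=0$. We conclude by Lemma~\ref{lemUnitary}.
\end{proof}

\subsection{A common annihilator}

A function that vanishes on the weights of a module acts nilpotently, with an order that may depend on the module. The next lemma removes this dependence.

\begin{lemma}\label{lemKill}
For every $L$ there is $L'$ such that, if $\Theta_L$ vanishes on the support of an ideal $J$, then $\Theta_{L'}\in J$.
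\end{lemma}

\begin{proof}
By Lemma~\ref{lemUnit}, there is $L'$ such that the ${}^w\Theta_L$ with $\ell(w)\leq L'$ have no common zero. By the Nullstellensatz, $\Theta_L^N\in\af_J$ for some $N$. By Lemma~\ref{lemIdeal}~(3), $\Theta_{L'}({}^w\Theta_L)^N\in\af_J$ for $\ell(w)\leq L'$. These $({}^w\Theta_L)^N$ generate the unit ideal, so $\Theta_{L'}\in\af_J$.
\end{proof}

\begin{theorem}\label{thmFinite}
There is an integer $L'$ such that every finite dimensional $\BL$-module $M$ is a direct sum of submodules $M'\oplus M''$, where the weights of $M'$ lie in $\PC$ and $\Theta_{L'}M''=0$.
\end{theorem}

\begin{proof}
Let $M'$ be the sum of the generalized weight spaces with $\nu_\tau=0$, and let $M''$ be the sum of the others. By~\eqref{eqBL}, $T_s$ commutes with the $s$-invariant elements of $\C[Y]$, and these separate the orbits $\{\tau,s\tau\}$. So $T_s$ preserves the sum of the generalized weight spaces of $\tau$ and $s\tau$. Hence $M'$ and $M''$ are submodules.

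The weights of $M'$ lie in $\PC$ by Lemma~\ref{lemUnitary}. Those of $M''$ do not. So they are zeros of $\Theta_L$, with $L$ as in Proposition~\ref{propIsolated}. It remains to apply Lemma~\ref{lemKill} to the annihilator of $M''$.
\end{proof}

\subsection{The completeness theorem}\label{subComplete}

\begin{theorem}\label{thmComplete}
Let $A$ be any generalized Cartan matrix.
\begin{enumerate}
\item If {\rm(P)} holds, then the finite dimensional irreducible representations of $\BL$ separate points, and so do those of $\HC$.
\item If {\rm(P)} fails, then some nonzero element of $\C[Y^+]$ kills every finite dimensional $\BL$-module and every finite dimensional irreducible $\HC$-module.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) This follows from Proposition~\ref{propSep} and Lemma~\ref{lemHBL}~(1).

(2) Some indecomposable block $A'$ of $A$ fails (P). By Proposition~\ref{propYes}, it is of indefinite type and has size at least $3$. The subalgebra generated by $\C[Y]$ and the $T_s$ of this block is a Bernstein-Lusztig algebra for $A'$, and its set $\PC$ is empty. By Theorem~\ref{thmFinite}, some nonzero $\Theta\in\C[Y]$ kills all its finite dimensional modules, hence all those of $\BL$.

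Let $\lambda\in Y^\circ$. For $m$ large, $Z^{m\lambda}\Theta$ lies in $\nf$. By Lemma~\ref{lemHBL}~(2), it also kills every finite dimensional irreducible $\HC$-module.
\end{proof}

\section{Two-sided ideals}\label{secIdeals}

We keep the assumptions of Section~\ref{secDyn}. We suppose in addition that $A$ is invertible and that $Y$ has rank $|I|$. Thus $V=Y\otimes\R$ and $E=V^*$. The support of an ideal may now have components of positive dimension, and we begin by controlling them.

\subsection{Components of positive dimension}

We use Bergman's theorem \cite[Theorem 1]{Berg}. It states that if an ideal of $\C[Y]$ is nonzero and has infinite codimension, then some subgroup of finite index in its stabilizer in $\mathrm{GL}(Y)$ preserves a nonzero proper subspace of $Y\otimes\Q$.

\begin{proposition}\label{propComponents}
There is an integer $L$ such that, for every nonzero ideal $J$, the function $\Theta_L$ vanishes on every irreducible component of $\VC(J)$ of positive dimension.
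\end{proposition}

\begin{proof}
Let $C$ be such a component. We have $C\neq T_\C$ by Lemma~\ref{lemIdeal}~(1). If $\Psi(C)$ were empty, then $C$ would have a finite $W$-orbit by Lemma~\ref{lemMove}. This is excluded by Bergman's theorem and Lemma~\ref{lemIrr}. On the other hand $\Psi(C)$ does not span $V$, because $C$ is infinite and $Z^{\beta^\vee}$ is constant on $C$ for $\beta^\vee\in\Psi(C)$. So the annihilator $D(C)\subset V^*$ of $\Psi(C)$ is a nonzero proper subspace. Note that $D(wC)=wD(C)$.

Suppose that the proposition is false. Then there are nonzero ideals $J_n$, and components $C_n$ of $\VC(J_n)$ of positive dimension, such that each coroot lies in $\Psi(C_n)$ for only finitely many $n$. For every $h\in W$, the set $hC_n$ is a component of $\VC(J_n)$ for $n$ large, and the sequence $(hC_n)$ has the same property. Passing to a subsequence, we may assume that $D(C_n)$ converges in a Grassmannian to a nonzero proper subspace $D$. We claim that
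\begin{equation}\label{eqClaim}
\varphi(hD)\neq0\ \Longrightarrow\ u\in hD\qquad\text{for all }h\in W.
\end{equation}

Replacing $C_n$ by $hC_n$, it suffices to treat $h=1$. Choose $e\in D$ with $\varphi(e)=1$, and $e_n\in D(C_n)$ tending to $e$. Then $\theta^{-j}g^je_n\to u$ as $j$ and $n$ both tend to $+\infty$. By Lemma~\ref{lemProx}~(3), there is $j_0$ such that $g^je_n$ vanishes at no element of $N(g)$ when $j,n\geq j_0$. As $g^je_n\in D(g^jC_n)$, we get $N(g)\cap\Psi(g^jC_n)=\emptyset$ for these $j$ and $n$.

For $n$ large, $g^{j_0}C_n$ is a component of $\VC(J_n)$. By Lemma~\ref{lemMove} and induction, so is $g^jC_n$ for every $j\geq j_0$. There are finitely many components, so $g^mC_n=C_n$ for some $m\geq1$ depending on $n$. Then $D(C_n)$ is stable under $g^m$, and it contains
\[\lim_{k\to+\infty}\theta^{-mk}g^{mk}e_n=\varphi(e_n)u.\]
So $u\in D(C_n)$ for $n$ large, and $u\in D$. This proves~\eqref{eqClaim}.

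Choose $x\in D\setminus\{0\}$ and a nonzero linear form $\psi$ on $V^*$ that vanishes on $D$. By~\eqref{eqClaim}, $\varphi(hx)\,\psi(h^{-1}u)=0$ for all $h\in W$. One of the two factors therefore vanishes on $W^\circ$. This contradicts Lemma~\ref{lemIrr}.
\end{proof}

\subsection{The smallest nonzero ideal}

\begin{theorem}\label{thmIdeals}
\begin{enumerate}
\item There is an integer $L$ such that $\VC(J)\subset\{\Theta_L=0\}\cup\PC$ for every nonzero ideal $J$.
\item If {\rm(P)} fails, then for $L'$ large enough, $\Theta_{L'}$ generates the smallest nonzero ideal of $\BL$.
\item If {\rm(P)} holds, then the nonzero ideals of $\BL$ have zero intersection.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Take $L$ large enough for Propositions~\ref{propIsolated} and~\ref{propComponents}. A point of $\VC(J)$ at which $\Theta_L$ does not vanish is isolated, so it lies in $\PC$.

(2) By (1) and Lemma~\ref{lemKill}, every nonzero ideal contains $\Theta_{L'}$.

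(3) The annihilators of the modules $M(\tau,U)$ are nonzero, since $\BL$ is infinite dimensional. Their intersection is zero by Proposition~\ref{propSep}.
\end{proof}

\subsection{The hyperbolic case}

Suppose now that $A$ is symmetrizable and \textbf{hyperbolic}, that is, all its proper indecomposable principal submatrices are of finite or affine type. By \cite[\S5.10]{Kac}, $V^*$ carries a $W$-invariant form of signature $(|I|-1,1)$, for which $(x,\alpha_s)$ is a positive multiple of $x(\alpha_s^\vee)$. Moreover the chamber
\[C_0=\{x\in V^*\mid x(\alpha_s^\vee)\geq0\text{ for all }s\}\]
lies in one of the two closed convex halves of the cone $\{(x,x)\leq0\}$. We call this half $\mathcal K$. It is stable under $W$, and $(x,y)\leq0$ for all $x,y\in\mathcal K$.

\begin{lemma}\label{lemSpan}
Suppose that $\Psi\subset\Phi^\vee$ does not span $V$, and let $B\subset\Phi^\vee$ be finite. Then there is $w\in W$ such that $N(w)\cap\Psi=\emptyset$ and $B\cap w\Psi=\emptyset$.
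\end{lemma}

\begin{proof}
Let $e\in V^*\setminus\{0\}$ vanish on $\Psi$. Isotropic vectors span extreme rays of $\mathcal K$, so those of $C_0$ lie on its edges. Hence the isotropic vectors of $WC_0$ lie on countably many rays. As $\dim V\geq3$, there is an interior point $x$ of $C_0$ such that the line $x+\R e$ avoids these rays and the origin. This line is not contained in $\mathcal K$, so it contains an isotropic vector $y\in\mathcal K$, and $y\notin WC_0$. Set $c=\min_sx(\alpha_s^\vee)>0$. For $\beta^\vee\in\Psi$, the number $y(\beta^\vee)=x(\beta^\vee)$ has the sign of $\beta^\vee$, and its absolute value is at least $c$.

Define $w_0=1$, $y_k=w_ky$ and $w_{k+1}=s_kw_k$, where $s_k\in S$ minimizes $y_k(\alpha_{s_k}^\vee)$. This minimum is negative, because $y\notin WC_0$. By induction, $y$ is negative on $N(w_k)$. Indeed, $y$ is negative at $w_k^{-1}\alpha_{s_k}^\vee$, so the opposite coroot is not in $N(w_k)$, and $N(w_{k+1})=N(w_k)\cup\{w_k^{-1}\alpha_{s_k}^\vee\}$. In particular $N(w_k)\cap\Psi=\emptyset$.

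We have $y_{k+1}-y_k=|y_k(\alpha_{s_k}^\vee)|\,\alpha_{s_k}$. So the sequence $(y_k,x)$ is increasing, and it is bounded above by $0$. Hence $\sum_k|y_k(\alpha_{s_k}^\vee)|$ converges, and $y_k$ tends to an isotropic vector $z\in C_0$.

For $k$ large, $z(\alpha_{s_k}^\vee)=0$. So $(y_k,z)$ is eventually constant, equal to its limit $(z,z)=0$. If $z\neq0$, the orthogonal isotropic vectors $y_k$ and $z$ of $\mathcal K$ are positive multiples of each other. This is impossible, as $y\notin WC_0$. So $y_k\to0$.

For $k$ large and $\beta^\vee\in B$, we thus have $|y(w_k^{-1}\beta^\vee)|=|y_k(\beta^\vee)|<c$. Hence $w_k^{-1}\beta^\vee\notin\Psi$, and $w=w_k$ has the required properties.
\end{proof}

\begin{theorem}\label{thmHyp}
Let $A$ be symmetrizable and hyperbolic of size at least $3$, and let $Y$ have rank $|I|$.
\begin{enumerate}
\item For every nonzero ideal $J$, the ideal $\af_J$ has finite codimension in $\C[Y]$.
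\item Only finitely many elements of $T_\C\setminus\PC$ are weights of finite dimensional $\BL$-modules.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Take $L$ as in Theorem~\ref{thmIdeals}~(1), and let $\tau\in\VC(J)\setminus\PC$. Suppose that $\Psi(\{\tau\})$ does not span $V$. Lemma~\ref{lemSpan}, with $B=B_L$, and Lemma~\ref{lemMove} give $w$ such that $w\tau\in\VC(J)$ and $\Theta_L(w\tau)\neq0$. Then $w\tau\in\PC$, and so $\tau\in\PC$, a contradiction.

So $\tau$ takes the values $q^{\pm1}$ on a family of coroots that spans $V$. There are only countably many such characters, and $\PC$ is countable too. The algebraic set $\VC(J)$ is thus countable, hence finite.

(2) By Theorem~\ref{thmFinite}, these weights lie in the support of the ideal generated by $\Theta_{L'}$. This support is finite by (1).
\end{proof}

\begin{example}
Let $A$ be of type $E_{10}$ and $Y=Q^\vee$. Then $\PC$ is empty, by Proposition~\ref{propNo}. So $\BL$ has a smallest nonzero ideal $J_0$, which kills every non-faithful module. The image of $\C[Y]$ in $\BL/J_0$ is finite dimensional. In particular, the weights of all the finite dimensional representations of $\BL$ lie in a single finite subset of $T_\C$.
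\end{example}

\begin{thebibliography}{99}

\bibitem{AH} R. Abdellatif and A. H\'ebert. Completed Iwahori-Hecke algebras and parahoric Hecke algebras for Kac-Moody groups over local fields. \emph{J. \'Ec. polytech. Math.} 6 (2019), 79--118.

\bibitem{BGR} N. Bardy-Panse, S. Gaussent and G. Rousseau. Iwahori-Hecke algebras for Kac-Moody groups over local fields. \emph{Pacific J. Math.} 285 (2016), 1--61.

\bibitem{Ben} Y. Benoist. Propri\'et\'es asymptotiques des groupes lin\'eaires (II). \emph{Adv. Stud. Pure Math.} 26 (2000), 33--48.

\bibitem{Berg} G. M. Bergman. The logarithmic limit-set of an algebraic variety. \emph{Trans. Amer. Math. Soc.} 157 (1971), 459--469.

\bibitem{Bern} J. Bernstein. \emph{Representations of $p$-adic groups}. Lectures at Harvard University, notes by K. Rumelhart, 1992.

\bibitem{BKP} A. Braverman, D. Kazhdan and M. Patnaik. Iwahori-Hecke algebras for $p$-adic loop groups. \emph{Invent. Math.} 204 (2016), 347--442.

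\bibitem{CLT} P.-E. Caprace, A. Lou\'e and A. Thom. Metric structure in Hecke-induced modules for groups acting on buildings. arXiv:2611.30901.

\bibitem{Chen} Z. Chen. Quiver data of representations of Hecke algebras and Coxeter groups. arXiv:2607.25224.

\bibitem{Che} I. Cherednik. \emph{Double affine Hecke algebras}. London Math. Soc. Lecture Note Ser. 319, Cambridge University Press, 2005.

\bibitem{FHJS} V. Futorny, J. T. Hartwig, E. C. Jauch and J. Schwarz. Galois rings: ring-theoretic properties and applications to Coulomb branches and affine Hecke algebras. arXiv:2507.10782.

\bibitem{GG} H. Garland and I. Grojnowski. Affine Hecke algebras associated to Kac-Moody groups. arXiv:q-alg/9508019.

\bibitem{GKV} V. Ginzburg, M. Kapranov and E. Vasserot. Residue construction of Hecke algebras. \emph{Adv. Math.} 128 (1997), 1--19.

\bibitem{GU} Y. Guivarc'h and R. Urban. Semigroup actions on tori and stationary measures on projective spaces. \emph{Studia Math.} 171 (2005), 33--66.

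\bibitem{Har} P. de la Harpe. Groupes de Coxeter infinis non affines. \emph{Expo. Math.} 5 (1987), 91--96.

\bibitem{Heb1} A. H\'ebert. Principal series representations of Iwahori-Hecke algebras for Kac-Moody groups over local fields. \emph{Ann. Inst. Fourier} 72 (2022). arXiv:1812.08428.

\bibitem{Heb2} A. H\'ebert. Decompositions of principal series representations of Iwahori-Hecke algebras for Kac-Moody groups over local fields. arXiv:2003.00765.

\bibitem{Kac} V. G. Kac. \emph{Infinite dimensional Lie algebras}. Third edition, Cambridge University Press, 1990.

\bibitem{Kum} S. Kumar. \emph{Kac-Moody groups, their flag varieties and representation theory}. Progr. Math. 204, Birkh\"auser, 2002.

\bibitem{Lus} G. Lusztig. Affine Hecke algebras and their graded version. \emph{J. Amer. Math. Soc.} 2 (1989), 599--635.

\bibitem{Mat} H. Matsumoto. \emph{Analyse harmonique dans les syst\`emes de Tits bornologiques de type affine}. Lecture Notes in Math. 590, Springer, 1977.

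\bibitem{Rod} F. Rodier. D\'ecomposition de la s\'erie principale des groupes r\'eductifs $p$-adiques. In \emph{Non commutative harmonic analysis and Lie groups}, Lecture Notes in Math. 880, Springer, 1981, 408--424.

\bibitem{Rog} J. D. Rogawski. On modules over the Hecke algebra of a $p$-adic group. \emph{Invent. Math.} 79 (1985), 443--465.

\bibitem{VV} M. Varagnolo and E. Vasserot. Finite-dimensional representations of DAHA and affine Springer fibers: the spherical case. \emph{Duke Math. J.} 147 (2009), 439--540.

\end{thebibliography}

\end{document}
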